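\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Mb}[1]{\overline{\mathrm M}_{0,#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Effective curves from M\"obius transformations]{Effective curves on $\Mb n$ from M\"obius transformations and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula that writes curves on the moduli space of stable pointed rational curves as effective sums of F-curves. It applies when the marked points are moved by any finite subset of a torsion-free or compact group of M\"obius transformations, and in characteristic zero when they are quadratic polynomials. An averaged version treats curves of any genus and degree given by sections of a line bundle with at most triple points. We also construct a rigid curve on $\Mb{12}$ that lies on the boundary of the cone of F-curves and is contracted by no forgetful map.
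\end{abstract}

\maketitle

\section{Introduction}

The contractions of a projective variety are governed by its cone of effective curves. On the moduli space $\Mb n$ of stable $n$-pointed rational curves, the obvious effective curves are the one-dimensional boundary strata, or \emph{F-curves}. We call the cone they span the \emph{F-cone}, and we call a class in it \emph{F-effective}.

\begin{conjecture}[F-conjecture, \cite{KM96}]
Every curve on $\Mb n$ is F-effective.
\end{conjecture}

Keel and McKernan proved this for $n\le7$ \cite{KM96}, and Fedorchuk and Mellit for $n=8$ \cite{FM25}. Pixton disproved a stronger statement for $n=12$ \cite{Pix13}. Alexeev has now disproved the conjecture itself. In characteristic $7$ he has a counterexample with $n=17$, given by sixteen cubic polynomials and the point $\infty$ \cite{Ale26b}. In characteristic zero his curves are given by long lists of rational functions, and the explicit one has an astronomical number of marked points \cite{Ale26a}.

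It remains to understand which curves are F-effective. Castravet and Tevelev decomposed their rigid curves by reducing them modulo a prime \cite{CT12}. Moon and Swinarski studied curves fixed by a finite group \cite{MS14}. They decomposed the cyclic ones for all $n$, and the dihedral ones for $n\le12$ by toric degeneration and a computer search. Alexeev observed that lists of \emph{linear} polynomials are always F-effective \cite[Remark 3.12]{Ale26a}.

\subsection{Aim of this paper}

Distinct elements $x_1,\dots,x_n$ of $\PP^1(k(t))$ define a morphism $\PP^1\to\Mb n$. We write $C(x_1,\dots,x_n)$ for the push-forward of $[\PP^1]$. On the curves of \cite{MS14}, some $x_i$ are constant and the others run through a finite subgroup of $\PGL_2$. Our aim is to decompose the curves obtained from general sets of M\"obius transformations, which need have no symmetry, and then to apply the same method in higher degree.

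\subsection{Main result}

The field $k$ is algebraically closed, of any characteristic unless we say otherwise.

\begin{theorem}\label{thm:mobius}
Let $x_1,\dots,x_n$ be distinct, each a M\"obius transformation or a constant in $\PP^1(k)$. Let $G\subset\PGL_2(k)$ be a subgroup containing the nonconstant ones, and let $C=C(x_1,\dots,x_n)$.
\begin{enumerate}
\item Suppose that for each $t\in\PP^1(k)$ the stabilizer $G_t$ either is abelian or contains no nontrivial diagonalizable element of finite order. Then $C$ is an effective $\ZZ$-linear combination of F-curves, given by formula \eqref{eq:main}.
\item Suppose that no three of the nonconstant $x_i$ lie in one coset of a finite cyclic subgroup. Then $C$ is F-effective.
\end{enumerate}
\end{theorem}

Over $\CC$, part (1) applies to every torsion-free group, to $\mathrm{PSL}_2(\mathbb R)$, and to $\mathrm{PSU}_2$, hence to every compact group.

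The proof does not degenerate the curve. Whenever several marked points collide, we order them by their velocities. A M\"obius transformation has reciprocal multipliers at its two fixed points, so two marked points are ordered oppositely at their two collisions. This is what produces the decomposition.

\subsection{Conic case}

The rational curves meeting the interior that have degree two in Kapranov's model $\Mb n\to\PP^{n-3}$ \cite{Kap93} are given by quadratic polynomials and $\infty$. For them we need no hypothesis on the configuration.

\begin{theorem}\label{thm:conic}
Let $\operatorname{char}k=0$, and let $x_1,\dots,x_{n-1}$ be distinct polynomials of degree at most two. Let $\Phi$ be a fiber of the map forgetting the last point. Then $C(x_1,\dots,x_{n-1},\infty)+\Phi$ and $C(x_1,\dots,x_{n-1})$ are effective $\ZZ$-linear combinations of F-curves.
\end{theorem}

By \cite{Ale26a}, some bound on the degree is necessary.

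\subsection{Triple point case}

One can bound the size of the collisions instead of the degree.

\begin{theorem}\label{thm:triple}
The following curves are F-effective.
\begin{enumerate}
\item The curve given by $\infty$ and $n-1$ distinct sections of a line bundle on a smooth projective curve, if no four of the sections agree at a point.
\item For $n\ge7$, any irreducible curve that meets the interior, meets only boundary divisors $D_I$ with $|I|\le3$, and whose class is invariant under a transitive subgroup of $S_n$.
\end{enumerate}
\end{theorem}

\subsection{An icosahedral curve}

Our last result shows that Theorem \ref{thm:mobius} applies to curves that cannot be deformed, and that there is no room to spare in it.

\begin{theorem}\label{thm:ico}
Over $\CC$ there is a curve $C\subset\Mb{12}$, given by twelve M\"obius transformations, such that:
\begin{enumerate}
\item (Proposition \ref{prop:boundary}) $C$ lies on the boundary of the F-cone;
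\item (Lemma \ref{lem:forget}) no forgetful map $\Mb{12}\to\Mb4$ contracts $C$;
\item (Proposition \ref{prop:rigid}) $C$ is rigid.
\end{enumerate}
\end{theorem}

These results stop short of a counterexample over $\CC$ with small $n$, which remains to be found. We also do not know whether the hypotheses on torsion in Theorem \ref{thm:mobius} can be removed, or whether $\Phi$ is needed in Theorem \ref{thm:conic}.

\subsection{Structure of the paper}

Section \ref{sec:ruled} computes the class of a curve given by sections of a ruled surface, and Section \ref{sec:orders} proves the decomposition formula. Theorems \ref{thm:mobius}, \ref{thm:conic} and \ref{thm:triple} are proved in Sections \ref{sec:mobius}, \ref{sec:conic} and \ref{sec:triple}. Section \ref{sec:ico} treats the icosahedral curve.

\section{Curves on $\Mb n$ from ruled surfaces}\label{sec:ruled}

Let $S$ be the set of marks, with $|S|=n\ge4$. For a function $a\colon2^S\to\QQ$ with $a(\emptyset)=0$ and $a(I)=a(S- I)$, put
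\[
D_a=\sum_{I}a(I)D_I-\sum_{i\in S}a(i)\psi_i,
\]
where each boundary divisor $D_I=D_{S-I}$ occurs once. Every $\QQ$-divisor class has this form \cite{Kee92}.

For disjoint sets $I,J,L\subset S$, let $F(I,J,L)$ be the class of the F-curve whose four parts are $I$, $J$, $L$ and the remaining marks. We set it equal to zero if one of the four parts is empty. In all cases
\begin{equation}\label{eq:F}
\begin{split}
D_a\cdot F(I,J,L)={}&a(I\cup J)+a(I\cup L)+a(J\cup L)\\
&-a(I)-a(J)-a(L)-a(I\cup J\cup L);
\end{split}
\end{equation}
see \cite{KM96} or \cite[Lemma 2.1]{Ale26b}. A divisor is \emph{F-nef} if it is nonnegative on all F-curves. By duality, a class is F-effective if and only if every F-nef divisor is nonnegative on it.

Given $a$, define
\[
f(I)=\sum_{i\in I}a(i)-a(I),\qquad g_i(A)=f(A\cup i)-f(A)\quad(A\subset S-i).
\]
Then $g_i(\emptyset)=0$ and $g_i(S-i)=2a(i)$. For disjoint $A,A'\subset S-i$, formula \eqref{eq:F} gives
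\begin{equation}\label{eq:super}
g_i(A\cup A')-g_i(A)-g_i(A')=D_a\cdot F(\{i\},A,A').
\end{equation}

Consider a $\PP^1$-bundle over a smooth projective curve, with distinct sections $\sigma_i$ for $i\in S$. It defines a morphism from the base to $\Mb n$, and hence a class $C$. Since $\sigma_i-\sigma_j$ is numerically a multiple of a fiber,
\begin{equation}\label{eq:pair}
2\,\sigma_i\cdot\sigma_j=\sigma_i^2+\sigma_j^2 .
\end{equation}

\begin{definition}
Blow up points lying on at least two sections until the proper transforms of the sections are disjoint. The \emph{block} of a blown-up point is the set of marks whose sections pass through it. Blocks are listed with repetition, one for each point, so a pair $\{i,j\}$ lies in exactly $\sigma_i\cdot\sigma_j$ blocks.
\end{definition}

For sections of a line bundle on $\PP^1$, the next lemma is \cite[Proposition 2.2]{Ale26b}.

\begin{lemma}\label{lem:degree}
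We have $D_a\cdot C=\sum_i\sigma_i^2\,a(i)-\sum_Bf(B)$, where $B$ runs over the blocks.
\end{lemma}

\begin{proof}
Each center lies on a section, so it is a smooth point of its fiber. The final surface is therefore a family of nodal curves with smooth total space and disjoint sections $\tilde\sigma_i$. It has one node for each block $B$, and this node separates $B$ from $S-B$.

On stabilizing, we find that $D_I\cdot C$ is the number of nodes separating $I$ from $S-I$. Similarly, $-\tilde\sigma_i^2-\psi_i\cdot C$ is the number of nodes separating $i$ from $S-i$. Hence
\[
D_a\cdot C=\sum_Ba(B)+\sum_i\tilde\sigma_i^2\,a(i).
\]
Now substitute $\tilde\sigma_i^2=\sigma_i^2-\#\{B\ni i\}$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $C$ be an irreducible curve that meets the interior and meets no $D_I$ with $|I|=n/2$. Then the normalization of $C$ carries a $\PP^1$-bundle with sections defining $C$, whose blocks are the sets $I$ with $2\le|I|<n/2$, each taken $D_I\cdot C$ times.
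\end{lemma}

\begin{proof}
Take the minimal resolution of the stable family. In the dual tree of a fiber, direct each edge toward the side with fewer marks. Two sets with more than $n/2$ elements intersect, so no vertex has two incoming edges. Hence exactly one vertex has none. Contract all the other components, starting from the leaves.
\end{proof}

\section{The curve class as an effective sum of F-curves}\label{sec:orders}

For a partition $S-i=A_1\sqcup\dots\sqcup A_r$, in which empty parts are allowed, put
\[
R_i(A_1,\dots,A_r)=\sum_{j=2}^{r}F(\{i\},\,A_1\cup\dots\cup A_{j-1},\,A_j).
\]
This is an effective $\ZZ$-linear combination of F-curves. By \eqref{eq:super},
\begin{equation}\label{eq:R}
D_a\cdot R_i(A_1,\dots,A_r)=2a(i)-\sum_jg_i(A_j).
\end{equation}
In particular the class does not depend on the order of the parts.

If a block $B$ is linearly ordered, let $B_{<i}$ be the set of predecessors of $i$ in $B$. The following sum telescopes:
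\begin{equation}\label{eq:tele}
f(B)=\sum_{i\in B}g_i(B_{<i}).
\end{equation}

\subsection{Reversing orders}

Suppose that $S=M\sqcup K$, where $\sigma_i^2=2$ for $i\in M$ and $\sigma_i^2=0$ for $i\in K$. By \eqref{eq:pair}, two marks of $M$ lie together in two blocks. A mark of $M$ and a mark of $K$ lie together in one block, and two marks of $K$ in none.

\begin{definition}
A choice of a linear order on each block is \emph{reversing} if a mark of $K$ always comes first, and every pair of marks of $M$ is ordered oppositely in its two blocks.
\end{definition}

Systems of orders that disagree on every common pair occur in combinatorial geometry under the name of intersection reverse sequences \cite{MT06}.

\begin{proposition}\label{prop:main}
Given reversing orders, the sets $B_{<i}$ with $B\ni i$ partition $S-i$ for each $i\in M$, and
\begin{equation}\label{eq:main}
C\equiv\sum_{i\in M}R_i\bigl(B_{<i}:B\ni i\bigr).
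\end{equation}
\end{proposition}

\begin{proof}
If $i\in M$, then every other mark precedes $i$ in exactly one block. If $i\in K$, then $B_{<i}$ is always empty. So Lemma \ref{lem:degree} and \eqref{eq:tele} give
\begin{equation}\label{eq:sum}
D_a\cdot C=\sum_{i\in M}\Bigl(2a(i)-\sum_{B\ni i}g_i(B_{<i})\Bigr)
\end{equation}
for every $a$. Compare this with \eqref{eq:R}.
\end{proof}

\subsection{Random orders}

When we cannot find reversing orders, we average \eqref{eq:tele} over orders, as in the definition of the Shapley value of a game \cite{Sha53}.

\begin{definition}
A \emph{Shapley subset} of a finite set $V$ is the following random subset. Choose $\theta$ uniformly in $[0,1]$, and then keep each element of $V$ independently with probability $\theta$.
\end{definition}

A uniformly random order of $V\sqcup\{i\}$ can be obtained by sorting independent uniform labels. So the predecessors of $i$ in such an order form a Shapley subset of $V$. The intersection of a Shapley subset of $V$ with $V'\subset V$ is a Shapley subset of $V'$.

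\section{M\"obius transformation cases}\label{sec:mobius}

Let the $x_i$ be as in Theorem \ref{thm:mobius}. Their graphs in $\PP^1\times\PP^1$ are sections of the kind considered in Section \ref{sec:orders}, with $M$ the M\"obius transformations and $K$ the constants. We call a block \emph{ordinary} if it comes from a point of $\PP^1\times\PP^1$. Every other block is a maximal set of marks of $M$ whose graphs are tangent at some point, and we call it a \emph{tangent block}.

Let $\mu\subset k^*$ be the group of roots of unity. The abelian group $k^*/\mu$ is torsion-free, so it has a total order compatible with multiplication. We fix one.

Suppose that $i,j\in M$ lie in an ordinary block over $t$. Let $\lambda=x_i'(t)/x_j'(t)$ be the multiplier of $x_j^{-1}x_i$ at its fixed point $t$. We say that $i$ precedes $j$ if $\lambda<1$ in $k^*/\mu$, and that $i$ and $j$ are \emph{tied} if $\lambda\in\mu$. A constant precedes all other marks of its block. In a tangent block all marks are tied. In this way each block is divided into linearly ordered \emph{tie classes}.

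\begin{lemma}\label{lem:opposite}
Two marks of $M$ are either tied in both of their blocks, or strictly and oppositely ordered in them.
\end{lemma}

\begin{proof}
If $x_j^{-1}x_i$ has two fixed points, then its multipliers there are $\lambda$ and $\lambda^{-1}$. If it has one, then the multiplier is $1$ and the second block is a tangent block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobius}(1)]
Let $T$ be a tie class with at least two elements in an ordinary block over $t$. We claim that $T$ is also a tie class of a second block.

If all the graphs in $T$ are tangent at the point, then $T$ is a tangent block. Otherwise, for some $i,j\in T$, the element $\gamma=x_j^{-1}x_i$ is nontrivial, diagonalizable and of finite order. Let $t'$ be its second fixed point. By hypothesis $G_t$ and $G_{t'}$ are abelian. Their elements commute with $\gamma$, so they preserve $\{t,t'\}$. Thus $G_t=G_{t'}$. The block of $i$ over $t'$ therefore contains the same marks of $M$ as the block over $t$, and the claim follows from Lemma \ref{lem:opposite}.

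Every tangent block arises as such a $T$. Indeed, in the second case all elements of $G_t$ fix $t'$, so no two graphs in the block are tangent.

Now order each $T$ arbitrarily in one of its two blocks, and in the reverse way in the other. By Lemma \ref{lem:opposite} the resulting orders are reversing, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobius}(2)]
Order each tie class uniformly at random. Identity \eqref{eq:sum} holds for any orders that put the constants first, so
\begin{equation}\label{eq:avg}
D_a\cdot C=\sum_{i\in M}\Bigl(2a(i)-\sum_{B\ni i}\EE\,g_i(B_{<i})\Bigr).
\end{equation}
Here $B_{<i}$ consists of the strict predecessors of $i$ together with a Shapley subset of the marks tied with $i$.

Fix $i\in M$. We construct a random partition $(A_B)_{B\ni i}$ of $S-i$ such that each $A_B$ has the same distribution as $B_{<i}$. Choose independent uniform variables in $[0,1]$: one, $\theta_B$, for each ordinary block containing $i$, and one, $\theta_j$, for each mark $j$ whose graph is tangent to that of $i$. Assign each mark $j\ne i$ to a block as follows.
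\begin{itemize}
\item If $j$ is not tied with $i$, assign it to the unique block in which it precedes $i$.
\item If $j$ is tied with $i$ in two ordinary blocks, assign it to the one with the larger variable.
\item If $j$ and $i$ lie in an ordinary block $B$ and a tangent block $T$, assign $j$ to $B$ when $\theta_j<\theta_B$, and to $T$ otherwise.
\end{itemize}
Let $A_B$ be the set of marks assigned to $B$.

Let $B$ be ordinary, and let $j\neq l$ be tied with $i$ in $B$. Suppose that $i,j,l$ lay in a second ordinary block. Then $x_i^{-1}x_j$ and $x_i^{-1}x_l$ would fix the same two points and have multipliers in $\mu$. They would generate a finite cyclic group, contrary to the hypothesis. So the marks tied with $i$ in $B$ are assigned by comparing $\theta_B$ with pairwise different variables. Given $\theta_B$, they lie in $A_B$ independently, each with probability $\theta_B$.

If $T\subset B$ is a tangent block containing $i$, then given $\theta_B$ the marks of $T-i$ lie in $A_T$ independently, each with probability $1-\theta_B$. Thus all the distributions are as required.

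By \eqref{eq:R} and \eqref{eq:avg}, we obtain $C\equiv\sum_{i\in M}\EE\,R_i(A_B:B\ni i)$, which is F-effective.
\end{proof}

\begin{example}
Consider the dihedral curve on $\Mb{12}$ decomposed by computer in \cite[Section 8]{MS14}. Here $M=\{1,\dots,6\}$ and $K=\{7,8,9,a,b,c\}$. The blocks are $123$ and $456$, twice each, and the following triples, which we order as written:
\begin{gather*}
714,\ 825,\ 936,\ 816,\ 924,\ 735,\ 915,\ 726,\ 834,\\
a41,\ b52,\ c63,\ b61,\ c42,\ a53,\ c51,\ a62,\ b43.
\end{gather*}
Order one copy of each of $123$ and $456$ increasingly, and the other decreasingly. Then \eqref{eq:main} gives a sum of $32$ F-curves:
\begin{align*}
C\equiv{}&R_1(23,7,8,9,4a,5c,6b)+R_4(56,a,b,c,17,29,38)\\
&+R_2(1,3,7,8,9,4c,5b,6a)+R_5(4,6,a,b,c,19,28,37)\\
&+R_3(12,7,8,9,4b,5a,6c)+R_6(45,a,b,c,18,27,39).
\end{align*}
\end{example}

\section{Conic case}\label{sec:conic}

For polynomials, the additive group plays the role of $k^*$. In characteristic zero it has no torsion.

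\begin{proof}[Proof of Theorem \ref{thm:conic}]
Regard the $x_i$ as sections of $\mathcal O_{\PP^1}(2)$. On the associated ruled surface $\sigma_i^2=2$ for $i<n$. The section $\sigma_n$ at infinity has square $-2$ and lies in no block. Choose the coordinate $t$ so that no two sections meet over $t=\infty$. Then every difference $x_i-x_j$ has degree exactly two.

Fix a total order on $k$ compatible with addition, and order the marks of an ordinary block over $t$ by the values $x_i'(t)$. A quadratic polynomial with two distinct roots has opposite nonzero derivatives at them. So two sections that meet transversally are ordered oppositely in their two blocks. Each tie class with at least two elements is a tangent block. We order it arbitrarily in the ordinary block, and in the reverse way in the tangent block.

For $i<n$, the sets $B_{<i}$ together with $\{n\}$ now partition $S-i$. Let $R_i$ be the corresponding class. By \eqref{eq:R} and \eqref{eq:tele},
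\[
D_a\cdot\sum_{i<n}R_i=2\sum_{i<n}a(i)-\sum_Bf(B)-\sum_{i<n}f(\{i,n\}).
\]
The fiber $\Phi$ is given by $n-1$ constants and $x_n=t$. Writing $C=C(x_1,\dots,x_{n-1},\infty)$, Lemma \ref{lem:degree} gives
\[
D_a\cdot C=2\sum_{i<n}a(i)-2a(n)-\sum_Bf(B),\qquad D_a\cdot\Phi=2a(n)-\sum_{i<n}f(\{i,n\}).
\]
Hence $C+\Phi\equiv\sum_{i<n}R_i$. Forgetting the last point contracts $\Phi$ and sends the class of an F-curve to the class of an F-curve or to zero. This gives the second assertion.
\end{proof}

\section{Triple point cases}\label{sec:triple}

A \emph{fractional matching} on a finite set $V$ assigns weights $w_e\ge0$ to the two-element subsets $e\subset V$, with $\sum_{e\ni j}w_e\le1$ for every $j\in V$.

\begin{lemma}\label{lem:matching}
Let $g\colon2^V\to\QQ$ vanish on sets with at most one element, and suppose that $g(A\cup A')\ge g(A)+g(A')$ for disjoint $A$ and $A'$. Let $X$ be a Shapley subset of $V$. Then for every fractional matching $w$,
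\[
\EE\,g(X)\ge\frac13\sum_ew_e\,g(e).
\]
\end{lemma}

\begin{proof}
The hypotheses imply $g\ge0$. We may assume that $w$ is a vertex of the polytope of fractional matchings. By a theorem of Balinski \cite{Bal65}, each connected component of its support is then a single edge of weight $1$ or an odd cycle with weights $1/2$. By superadditivity we may assume that $V$ is the vertex set of one component. Since $\Pr(e\subset X)=1/3$, the case of an edge is clear.

Suppose that the component is a cycle of odd length $\ell$, and let $e$ run over its edges. If $X\neq V$, then $X$ spans a union of paths, and the edges of a path split into two matchings. So
\[
g(X)\ge\frac12\sum_{e\subset X}g(e)+\frac12\sum_{e\text{ a component of }X}g(e).
\]
Averaging over the $\ell$ maximum matchings of the cycle gives
\[
g(V)\ge\frac12\sum_eg(e)-\frac1{2\ell}\sum_eg(e).
\]
We have $\Pr(X=V)=1/(\ell+1)$. Let $p$ be the probability that a given edge is a component of $X$. Then
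\[
\EE\,g(X)\ge\frac12\Bigl(\frac13+p-\frac1{\ell(\ell+1)}\Bigr)\sum_eg(e).
\]
For $\ell=3$ we have $p=\int_0^1\theta^2(1-\theta)\,d\theta=1/12$. For $\ell\ge5$ we have $p=\int_0^1\theta^2(1-\theta)^2\,d\theta=1/30$. In both cases $p\ge1/(\ell(\ell+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
In case (1), let $d$ be the degree of the line bundle, and let $S'$ be the set of marks other than $\infty$. Then $\sigma_i^2=d$ for $i\in S'$, and $\sigma_\infty^2=-d$.

In case (2), take the bundle of Lemma \ref{lem:model} and put $S'=S$. The number $\sigma_i^2=\#\{B\ni i\}-\psi_i\cdot C$ is determined by the class of $C$. By transitivity it has the same value $d$ for all $i$.

In both cases the blocks are pairs or triples in $S'$, every pair in $S'$ lies in $d$ blocks, and Lemma \ref{lem:degree} reads
\[
D_a\cdot C=d\,f(S')-\sum_Bf(B).
\]
We may assume $d>0$. Let $X_i$ be a Shapley subset of $S'-i$. Averaging \eqref{eq:tele} over all orders of $S'$ gives
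\begin{equation}\label{eq:local}
D_a\cdot C=\sum_{i\in S'}\EE\Bigl(d\,g_i(X_i)-\sum_{B\ni i}g_i(X_i\cap B)\Bigr).
\end{equation}

Now let $D_a$ be F-nef, and fix $i$. Each $j\in S'-i$ lies in exactly $d$ of the blocks containing $i$. So the $i$-th term of \eqref{eq:local} does not change if we replace $g_i$ by
\[
g(A)=g_i(A)-\sum_{j\in A}g_i(\{j\}).
\]
By \eqref{eq:super}, this function satisfies the hypotheses of Lemma \ref{lem:matching}. Let $d\,w_e$ be the number of blocks equal to $e\cup\{i\}$. Then $w$ is a fractional matching on $S'-i$, and the $i$-th term equals
\[
d\Bigl(\EE\,g(X_i)-\frac13\sum_ew_e\,g(e)\Bigr)\ge0.
\]
Thus $D_a\cdot C\ge0$.
\end{proof}

\section{An example on $\Mb{12}$}\label{sec:ico}

In this section $k=\CC$. Let $\varphi=(1+\sqrt5)/2$ and $\zeta=e^{2\pi\sqrt{-1}/5}$. We take as marks the vertices of a regular icosahedron on the Riemann sphere,
\[
S=\{0,\infty\}\cup\{\varphi\zeta^j,\ -\varphi^{-1}\zeta^j:j\in\ZZ/5\}.
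\]
Let $v^*$ be the antipode of $v$, and let $N(v)$ be the set of the five neighbors of $v$. Two distinct vertices have exactly two common neighbors, unless they are antipodal.

For $v\in S$, let $x_v$ be the M\"obius transformation that fixes $v$ and $v^*$ and has multiplier $-\varphi^2$ at $v$. Let $C$ be the curve defined by these twelve transformations.

\begin{lemma}\label{lem:blocks}
The blocks of $C$ are the twelve sets $N(u)$, once each, and the six pairs $\{v,v^*\}$, twice each.
\end{lemma}

\begin{proof}
The map $t\mapsto-\varphi^2t$ sends each neighbor $-\varphi^{-1}\zeta^j$ of the vertex $0$ to its antipode $\varphi\zeta^j$. By rotational symmetry, the graph of $x_v$ passes through $(u,u^*)$ for all $u\in N(v)$. This accounts for both intersection points of two graphs with non-antipodal marks. The graphs of $x_v$ and $x_{v^*}=x_v^{-1}$ meet at $(v,v)$ and $(v^*,v^*)$.
\end{proof}

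When a vertex $u$ has been fixed, we relabel its neighbors cyclically by the integers modulo $5$, and the neighbors of $u^*$ by the half-integers modulo $5$. We do this so that each of these ten vertices $j$ is adjacent to $j\pm\frac12$ and $j\pm1$. The antipode of $j$ is then $j+\frac52$.

\begin{lemma}\label{lem:forget}
No forgetful map $\Mb{12}\to\Mb4$ contracts $C$.
\end{lemma}

\begin{proof}
It suffices to show that every set $Q$ of four marks meets some block in exactly two elements. Suppose not. Then $Q$ contains no antipodal pair. Each of the two blocks through a pair in $Q$ contains a further element of $Q$, and they cannot contain the same one.

So some $N(u)$ contains three elements of $Q$, and the fourth element lies in the second block through each pair of these three. By symmetry the three are $\{0,1,2\}$ or $\{0,1,3\}$. The fourth is then a common neighbor of $\frac12,1,\frac32$, or of $\frac12,2,4$. Neither triple has a common neighbor.
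\end{proof}

\subsection{The cone of F-curves and $C$}

Write $I+J$ for the symmetric difference, and put $\|I\|=\min(|I|,12-|I|)$. This satisfies the triangle inequality. Define
\[
a(I)=\min\Bigl(\|I\|,\ 3+\min_{u\in S}\|I+N(u)\|\Bigr).
\]
This is a distance function in the sense of \cite[Section 2.5]{Ale26b}. The function and the blocks of Lemma \ref{lem:blocks} are what one obtains by setting $q=5$ in the paired power construction over $\mathbb F_q$ of that paper. Here the same blocks occur in characteristic zero.

\begin{lemma}\label{lem:Fnef}
The divisor $D_a$ is F-nef.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_4$ be a partition of $S$. Put $X_1=A_2\cup A_3$, $X_2=A_1\cup A_3$ and $X_3=A_1\cup A_2$, so that $X_1+X_2+X_3=\emptyset$. We must show that $\sum a(X_i)\ge\sum a(A_j)$. The right side is at most $12$.

For each $i$ choose a set $W_i$, either empty or of the form $N(u)$, that attains the minimum defining $a(X_i)$. If $r$ of the $W_i$ are nonempty, then
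\begin{equation}\label{eq:tri}
\sum a(X_i)\ge3r+\|W_1+W_2+W_3\|.
\end{equation}

Suppose first that $N(u)$ and $N(v)$ both occur, with $v\ne u,u^*$. If $r=2$, then the norm in \eqref{eq:tri} is $6$. If $r=3$ and two of the three vertices are equal or antipodal, then it is $5$. In the remaining case $|W_1+W_2+W_3|=3+4|W_1\cap W_2\cap W_3|$. This is $3$ or $7$, because no two vertices have three common neighbors. So the right side of \eqref{eq:tri} is always at least $12$.

Otherwise all the $W_i$ lie in $\{\emptyset,N(u),N(u^*)\}$ for some $u$. Form a weighted graph on $S\sqcup\{o,p,p^*\}$ as follows. Join $p$ to each vertex of $N(u)$, join $p^*$ to each vertex of $N(u^*)$, and join $o$ to $u$ and $u^*$, all with weight $1$. Join $o$ to $p$ and $p^*$ with weight $3$. Let $m(I)$ be the least weight of a cut separating $I$ from $S-I$. Going through the positions of $o,p,p^*$, and using $\|N(u)+N(u^*)\|=2$, we find
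\[
m(I)=\min\bigl(\|I\|,\ 3+\|I+N(u)\|,\ 3+\|I+N(u^*)\|\bigr).
\]
Thus $a\le m$, with equality on the $X_i$.

It remains to see that $\sum m(X_i)\ge\sum m(A_j)$. This is the monogamy inequality for minimal cuts \cite{HHM13}, and we recall the argument. Choose minimal cuts for $X_1,X_2,X_3$. Let $V_j$ be the set of vertices on the same side as $A_j$ of all three cuts, so that $V_j\cap S=A_j$. An edge leaving some $V_j$ crosses at least one of the three cuts. An edge joining two different $V_j$ crosses two of them. Summing over the edges gives the inequality.
\end{proof}

\begin{proposition}\label{prop:boundary}
The class of $C$ lies on the boundary of the F-cone.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:blocks}, no three of the graphs have two common points. So $C$ is F-effective by Theorem \ref{thm:mobius}(2).

The function $a$ equals $1$ on singletons, $2$ on pairs, and $3$ on the sets $N(u)$. So $f$ vanishes on pairs and $f(N(u))=2$. Lemma \ref{lem:degree} gives $D_a\cdot C=24-24=0$. The F-nef divisor $D_a$ is nonzero, since it has degree $2$ on a fiber of $\Mb{12}\to\Mb{11}$.
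\end{proof}

\subsection{Rigidity}

As in \cite{KM96,CT12}, a curve is \emph{rigid} if it is not the set-theoretic image of a fiber in a one-parameter family of complete curves that sweeps out a surface.

\begin{proposition}\label{prop:rigid}
The curve $C$ is rigid.
\end{proposition}

\begin{proof}
Let $U\subset\Mb{12}$ be the complement of the boundary divisors disjoint from $C$. It suffices to show that only finitely many complete irreducible curves $Z\subset U$ meet the interior. Let $\tilde Z$ be the normalization of such a curve, and let $E_u$ be the pull-back of $D_{N(u)}$ to $\tilde Z$. Call a set of marks \emph{transversal} if it contains no antipodal pair.

\emph{Step 1: $\tilde Z\cong\PP^1$, and each $E_u$ is a reduced point.} Fix $u$ and use the labels above. The blocks that meet $\{u,0,1,3\}$ in exactly two elements are $N(0)$, $N(1)$ and $N(\frac12)$, and they induce the three different pairings of this set. So $E_0,E_1,E_{1/2}$ are the pull-backs of the three boundary points under a map $\tilde Z\to\Mb4$. By symmetry, the same holds for the three vertices of any face.

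Adjacent faces share two vertices, and a pencil is determined by two of its members. Hence either all the $E_u$ are zero, or they are all fibers of a single nonconstant map $t\colon\tilde Z\to\PP^1$.

The divisor of the cross ratio of a transversal quadruple is a combination of the $E_u$. These cross ratios embed the interior of $\Mb{12}$ in an affine space. Indeed, after normalizing a transversal triple they give the positions of six more marks, and then of the last three. They are therefore not all constant on $Z$, so the second alternative holds. They are then rational functions of $t$ that generate the function field of $Z$. So $t$ has degree one.

\emph{Step 2: $Z$ is given by M\"obius transformations whose multipliers lie in a finite set.} Take the ruled surface of Lemma \ref{lem:model}. Non-antipodal sections meet twice, so all sections have square $2$ by \eqref{eq:pair}. The surface is therefore $\PP^1\times\PP^1$ or the Hirzebruch surface $\mathbb F_2$. Accordingly, the sections are M\"obius transformations or quadratic polynomials.

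For $v,w\in N(u)$, let $\delta_u(v,w)$ be the ratio, respectively the difference, of the slopes of the two sections at the point with block $N(u)$. We write the group $\CC^*$ or $\CC$ additively. Then $\delta_u(v,w)+\delta_u(w,z)=\delta_u(v,z)$. If $v\ne w$ and $u'$ is their other common neighbor, then as in Sections \ref{sec:mobius} and \ref{sec:conic},
\begin{equation}\label{eq:delta}
\delta_u(v,w)=\delta_{u'}(w,v)\ne0.
\end{equation}

For a counterclockwise face $(u,v,w)$ put $\alpha(vw)=\delta_u(v,w)$. By \eqref{eq:delta}, this depends only on the unoriented edge $vw$. Fix $u$ and number its neighbors counterclockwise. Let $s_j$ be the value of $\alpha$ on the edge from $u$ to $j$, and $r_j$ its value on the edge from $j$ to $j+1$. Then $\sum r_j=0$. Applying \eqref{eq:delta} to the pair $j-1,j+1$ gives
\[
r_{j-1}+r_j=s_{j-1}+s_{j+1}.
\]
Hence $r_0=-(s_1+s_3)-(s_3+s_0)$, that is,
\[
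r_0+s_0+s_1=-2s_3.
\]
So the sum of $\alpha$ over the sides of a face equals $-2\alpha(e)$, where $e$ is the edge that leaves any one vertex of the face in the direction opposite to the face.

Apply this to the face $\{0,1,\frac12\}$ at its vertices $0$ and $1$. We get $2r_4=2r_1$. By rotation all the $2r_j$ are equal, and so $10r_j=0$. Therefore $10\delta_u(v,w)=0$ in all cases. By \eqref{eq:delta}, this rules out the group $\CC$. So the sections are M\"obius transformations $y_v$, and for non-antipodal $v,w$ the multipliers of $y_w^{-1}y_v$ are tenth roots of unity.

\emph{Step 3: finiteness.} Lift the $y_v$ to $\mathrm{SL}_2(\CC)$. The determinant is a nondegenerate quadratic form on the space of $2\times2$ matrices, and its polar form satisfies $\langle y_v,y_w\rangle=\operatorname{tr}(y_w^{-1}y_v)$. By Step 2, these products lie in a fixed finite set whenever $w\ne v^*$.

Let $\{v_1,v_2,v_3\}$ be a face, and let $z$ be one of the six vertices that complete it to a transversal quadruple. Then $z$ is adjacent to a vertex of the face, say $v_3$. The graphs of $y_{v_1},y_{v_2},y_z$ pass through the point with block $N(v_3)$. They have no second common point, so these three matrices are linearly independent. The graph of $y_{v_3}$ misses that point. Hence the four matrices form a basis.

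Its Gram matrix has finitely many possible values, so there are finitely many such bases up to the orthogonal group $\mathrm O_4$. A basis determines, up to finitely many choices, every $y_w$ with $w$ antipodal to none of its four marks. Varying $z$, we obtain the matrices of all marks except $v_1^*,v_2^*,v_3^*$. We obtain these three by repeating the argument with the adjacent faces.

Thus there are finitely many tuples $(y_v)$ up to $\mathrm O_4$. The subgroup $\mathrm{SO}_4$ has index two and acts by left and right multiplication by $\mathrm{SL}_2(\CC)$, which does not change $Z$. So there are finitely many curves $Z$.
\end{proof}

\begin{thebibliography}{HHM13}

\bibitem[Ale26a]{Ale26a} V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem[Ale26b]{Ale26b} V. Alexeev, \emph{Counterexamples to the F-conjecture in positive characteristic}, arXiv:2612.44928.

\bibitem[Bal65]{Bal65} M. L. Balinski, \emph{Integer programming: methods, uses, computation}, Management Sci. \textbf{12} (1965), 253--313.

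\bibitem[CT12]{CT12} A.-M. Castravet and J. Tevelev, \emph{Rigid curves on $\overline M_{0,n}$ and arithmetic breaks}, arXiv:1109.6705.

\bibitem[FM25]{FM25} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[HHM13]{HHM13} P. Hayden, M. Headrick and A. Maloney, \emph{Holographic mutual information is monogamous}, arXiv:1107.2940.

\bibitem[Kap93]{Kap93} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.

\bibitem[Kee92]{Kee92} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[KM96]{KM96} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, arXiv:alg-geom/9607009.

\bibitem[MS14]{MS14} H.-B. Moon and D. Swinarski, \emph{Effective curves on $\overline M_{0,n}$ from group actions}, arXiv:1406.2196.

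\bibitem[MT06]{MT06} A. Marcus and G. Tardos, \emph{Intersection reverse sequences and geometric applications}, J. Combin. Theory Ser. A \textbf{113} (2006), 675--691.

\bibitem[Pix13]{Pix13} A. Pixton, \emph{A non-boundary nef divisor on $\overline M_{0,12}$}, arXiv:1112.5512.

\bibitem[Sha53]{Sha53} L. S. Shapley, \emph{A value for $n$-person games}, Contributions to the Theory of Games II, Ann. of Math. Stud. 28, Princeton, 1953, 307--317.

\end{thebibliography}

\end{document}
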